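\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{rk}[defn]{Remark}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\rank}{\operatorname{rk}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathscr{H}}

\title[Instability stratifications of the stack of Higgs bundles]
{The instability stratifications of the stack of Higgs bundles from a single weight polytope}
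\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Hamilton identifies the Harder-Narasimhan (HN) and bundle Harder-Narasimhan (bHN) stratifications of the stack of twisted Higgs bundles on a curve with GIT instability stratifications, and the refined bHN stratification with a Bialynicki-Birula stratification. We give a short proof. We encode a Higgs bundle by wedge products of its sections and read all three stratifications off the weight polytope of this tensor. The proof rests on an elementary bound for sections of subsheaves and a greedy choice of basis. It assumes no earlier comparison between slope stability and GIT stability, and it gives an explicit bound on the degree required.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{The stack of Higgs bundles and its stratifications}

Let $\Sigma$ be a smooth complex projective curve of genus $g$ and $L$ a line bundle of degree $\ell\geq0$ on it. A Higgs bundle is a vector bundle $E$ with a map $\phi:E\to E\otimes L$. Hamilton \cite{Hamilton} studies three stratifications of the stack $\HH$ of Higgs bundles of rank $r$ and degree $d$. The \emph{HN strata} $\HH^\mu$ fix the Harder-Narasimhan type $\mu$ of the pair $(E,\phi)$. The \emph{bHN strata} $\HH_\tau$ fix the type $\tau$ of the bundle $E$. The \emph{refined bHN strata} also record how far $\phi$ moves the HN filtration of $E$.

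The main theorem of that paper, \cite[Thm C]{Hamilton}, obtains all three from the action of $\GL(m)$, where $m=d+r(1-g)$, on Nitsure's parameter space $F$ for Higgs bundles. Our purpose is to give a simpler proof of it.

\subsection*{Recovering the stratifications from the group action}

Let $f:F\to R$ be the forgetful map to the parameter space for vector bundles, and view $R$ as the locus $\phi=0$ in $F$. Superscripts on $F$ and $R$ refer to HN types and subscripts to bHN types. The remaining notation is recalled in Section \ref{sec:background}.

Call a HN type of rank $r$ \emph{large} if its smallest slope is at least $2g+r^3\ell$. Tensoring by a line bundle of degree $e$ preserves the three stratifications and adds $e$ to every slope. So largeness is an explicit form of the hypothesis in \cite{Hamilton} that the degree be sufficiently large.

\begin{mainthm}[Hamilton's theorem, with an explicit bound]\label{thmA}
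Let $\mu$ and $\tau$ be large HN types of rank $r$ and degree $d$. Then
\[
\HH^{\leq\mu}\cong[F^{\leq\mu}/\GL(m)]\quad\text{and}\quad
\HH_{\leq\tau}\cong[F_{\leq\tau}/\GL(m)].
\]
There is an equivariant immersion of $F$ into a projective variety $X$ with a linear $\GL(m)$-action. The closures in $X$ of $F^{\leq\mu}$, $R^{\leq\tau}$ and $F_{\leq\tau}$ are therefore equivariant projective completions. Their GIT instability strata $S_\beta=\GL(m)Y_\beta^{ss}$ satisfy the following, with $\beta(-)$ as in Definition \ref{def:beta}.
\begin{enumerate}[(i)]
\item\label{Ai} The HN stratification of $\HH^{\leq\mu}$ is induced by the GIT instability stratification of $\overline{F^{\leq\mu}}$: for every $\mu'\leq\mu$ we have $F^{\mu'}=F^{\leq\mu}\cap S_{\beta(\mu')}$.
\item\label{Aii} The bHN stratification of $\HH_{\leq\tau}$ is induced by the GIT instability stratification of $\overline{R^{\leq\tau}}$: for every $\tau'\leq\tau$ we have $F_{\tau'}=f^{-1}(R^{\leq\tau}\cap S_{\beta(\tau')})$.
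\item\label{Aiii} The refined bHN stratification of $\HH_\tau$ is induced by the Bialynicki-Birula stratification of $\overline{F_{\leq\tau}}$ for a one-parameter subgroup $\lambda_\tau$ of $\GL(m)$: the refined strata of $F_\tau$ are the $\GL(m)$-sweeps of the intersections of the Bialynicki-Birula strata with $f^{-1}(R^\tau\cap Y^{ss}_{\beta(\tau)})$.
\end{enumerate}
\end{mainthm}

The immersion records the wedge products $v_1\wedge\dots\wedge v_r$ and $\phi(v_1)\wedge v_2\wedge\dots\wedge v_r$ of sections of $E$. To find the GIT stratum of this tensor we locate the point of its weight polytope nearest to the origin. A greedy choice of basis (Lemma \ref{lem:greedy}) reduces this to one inequality for each set of basis sections, and that inequality is a count of sections (Lemma \ref{lem:count}). Semistable and unstable Higgs bundles are treated together, and \ref{Aii} is the case $\phi=0$ of \ref{Ai}. For \ref{Aiii} we maximise one linear function on the same polytope.

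In \cite{Hamilton} the completions are built differently, by evaluating at $N$ points of $\Sigma$. This gives a map $\widehat\iota$ from $F$ to Nitsure's variety $\widehat G(r,m)^N$, restricting to a map $\iota$ from $R$ to a product of Grassmannians $G(r,m)^N$. These maps are not needed for Theorem \ref{thmA}, but the same lemmas also yield \cite[Props 6.2 and 6.4]{Hamilton}.

\begin{mainthm}[The version with evaluation at points]\label{thmB}
Let $\mu$ be large, and define $\widehat\iota$ using any $N>r^2m^r(2d+\ell)$ distinct points of $\Sigma$. Then for $\mu'\leq\mu$, a point of $F^{\leq\mu}$ has HN type $\mu'$ if and only if its image under $\widehat\iota$ lies in the GIT instability stratum of index $N\beta(\mu')$. The same holds for $R^{\leq\mu}$ and $\iota$.
\end{mainthm}

\subsection*{Links with earlier work}

Hamilton proves \ref{Ai} by a calculation in projective coordinates on $\widehat G(r,m)^N$, combined with Nitsure's theorem that semistable Higgs bundles give GIT semistable points \cite[Prop 5.5]{Nitsure}. Part \ref{Aii} is deduced there from Kirwan's theorem for vector bundles \cite[Cor 11.5]{KirwanMaps}, and the completions rely on injectivity results from \cite{Newstead,Nitsure}. We use none of these results.

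The analogous comparison for sheaves is due to Hoskins and Kirwan \cite{HK,Hoskins}, who build on Simpson's construction \cite{Simpson}. G\'omez, Sols and Zamora \cite{GSZ} work, as we do, in a Gieseker space. They show that Kempf's filtration stabilises under twisting and then identify it with the HN filtration. Zamora \cite{Zamora} treats Higgs sheaves in this way through the spectral correspondence. Our argument needs neither stabilisation nor spectral data.

The ingredients have well-known sources. The index $\beta(\mu)$ is Kirwan's \cite{Kirwan}, and verifying membership of $Y_\beta^{ss}$ is also the plan of \cite{HK,Hamilton}. The first wedge product is Gieseker's \cite{Gieseker}. The second is a global form of the fibrewise coordinates of \cite{Nitsure}, and adjoining such a tensor is standard for decorated bundles \cite{Schmitt}. When $\phi=0$, Lemma \ref{lem:greedy} is Gieseker's weight calculation, or equivalently the greedy algorithm behind Edmonds' description of matroid polytopes \cite{Edmonds}. Nearest points of these polytopes were studied by Fujishige \cite{Fujishige}; see \cite{IOS} for a related link with HN filtrations. What we add is the reduction of the comparison, for every type at once, to the single inequality of Lemma \ref{lem:count}, in a completion that serves all three stratifications.

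\subsection*{Structure of the paper}

Section \ref{sec:background} recalls the definitions. Section \ref{sec:quotient} bounds sections and presents the stacks as quotients, Section \ref{sec:completion} constructs $X$, and Section \ref{sec:main} finishes the proof of Theorem \ref{thmA}. Section \ref{sec:points} is a supplement proving Theorem \ref{thmB}.

\subsection*{Conventions}

We write $K$ for the canonical bundle of $\Sigma$ and $\eta$ for its generic point. A subsheaf $W\subseteq E$ is \emph{invariant} if $\phi(W)\subseteq W\otimes L$. Projective spaces parametrise lines. As in \cite{Hamilton}, strata are compared as locally closed subsets. That paper assumes $h^0(L)>0$, which implies our assumption $\ell\geq0$.

\section{Background}\label{sec:background}

This section collects the definitions and standard facts that enter the statement of Theorem \ref{thmA}.

\subsection{The three stratifications}

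A Higgs bundle has a unique filtration $0=E^0\subset\dots\subset E^s=E$ by invariant subbundles whose quotients $E_i=E^i/E^{i-1}$ are semistable Higgs bundles of slopes $\mu_1>\dots>\mu_s$. Its \emph{HN type} $\mu$ consists of these slopes and the ranks $r_i=\rank E_i$. We write $\mu'\leq\mu$ if the polygon of $\mu'$ lies on or below that of $\mu$. The smallest slope of $\mu'$ is then at least $\mu_s$, so $\mu'$ is large if $\mu$ is. The \emph{bHN} filtration and type of $(E,\phi)$ are the HN filtration and type of $(E,0)$. The loci $\HH^{\leq\mu}$ and $\HH_{\leq\tau}$ are open \cite{Shatz,GN}.

If $E^\bullet$ is the bHN filtration, with slopes $\tau_1>\dots>\tau_s$, put
\[
\delta(E,\phi)=\max\bigl(\{0\}\cup\{\tau_j-\tau_i\mid \phi(E^j)\not\subseteq E^{i-1}\otimes L\}\bigr).
\]
The \emph{refined bHN strata} of $\HH_\tau$ are the level sets of $\delta$. This restates the definition of \cite[\S3.3]{Hamilton}, where the pairs $(i,j)$ are grouped and ordered by $\tau_i-\tau_j$, and one takes the first class in which $\phi$ induces some non-zero map $E_j\to E_i\otimes L$. The stratum labelled $[i,j]$ there, for $i>j$, is $\{\delta=\tau_j-\tau_i\}$, and the stratum $[0,0]$ is $\{\delta=0\}$.

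\subsection{The parameter spaces}

Let $V=\mathbb C^m$, with standard basis $e_1,\dots,e_m$. The scheme $R$ is the open part of the Quot scheme parametrising locally free quotients $q:V\otimes\OO_\Sigma\to E$ of rank $r$ and degree $d$ for which $V\to H^0(E)$ is an isomorphism. The scheme $F$ represents pairs $(q,\phi)$, where $\phi$ is a Higgs field on $E$ \cite[\S3]{Nitsure}. The group $\GL(m)$ acts by $h\cdot(q,\phi)=(q\circ h^{-1},\phi)$. Given a point of $F$, we regard the $e_j$ as sections of $E$.

\subsection{GIT instability and Bialynicki-Birula stratifications}\label{subsec:GIT}

Let $\GL(m)$ act linearly on a projective space. We identify the characters and the one-parameter subgroups of the diagonal torus with $\mathbb Z^m$, with standard basis $\chi_1,\dots,\chi_m$ and the dot product. The \emph{weights} of a point $y$ are those of its non-zero coordinates, and $\conv(y)$ is their convex hull.

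Let $\beta\in\mathbb Q^m$ be non-zero with non-increasing entries. Let $\Stab\beta\subseteq P_\beta$ be the block diagonal and block upper triangular groups whose blocks are given by the equal entries of $\beta$. The set $Y_\beta$ consists of the $y$ for which the minimum of $\alpha\cdot\beta$ over $\alpha\in\conv(y)$ is $\|\beta\|^2$. The retraction $p_\beta:Y_\beta\to Z_\beta$ keeps only the coordinates attaining this minimum. Let $Z_\beta^{ss}$ be the semistable locus for $\Stab\beta$, with the linearisation twisted by $-\beta$, and put $Y_\beta^{ss}=p_\beta^{-1}(Z_\beta^{ss})$ and $S_\beta=\GL(m)Y_\beta^{ss}$.

By \cite[\S\S12--13]{Kirwan}, the $S_\beta$ partition the unstable locus, and $S_\beta\cong\GL(m)\times_{P_\beta}Y_\beta^{ss}$. The Hilbert-Mumford criterion says that $y\in Z_\beta$ lies in $Z_\beta^{ss}$ if and only if $\beta\in\conv(hy)$ for all $h\in\Stab\beta$. Consequently:
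\begin{equation}\label{eq:criterion}
\text{if $\beta$ is the point of $\conv(hy)$ nearest to $0$ for all $h\in\Stab\beta$, then $y\in Y_\beta^{ss}$.}
\end{equation}
Indeed each $hy$ then lies in $Y_\beta$, and $\conv(hp_\beta(y))=\conv(p_\beta(hy))$ is the face of $\conv(hy)$ on which $\alpha\cdot\beta=\|\beta\|^2$. This face contains $\beta$.

As in \cite[\S6.4]{Hamilton}, the \emph{Bialynicki-Birula strata} of $\lambda\in\mathbb Z^m$ sort the points $y$ by the $\lambda$-weight space containing $\lim_{t\to0}\lambda(t)y$. They are the level sets of $y\mapsto\min\{\alpha\cdot\lambda\mid\alpha\in\conv(y)\}$. Both kinds of strata pass to invariant closed subschemes by intersection.

\section{Presentation of the open substacks as quotient stacks}\label{sec:quotient}

In this section we prove the first assertion of Theorem \ref{thmA}. We start with the only estimate on Higgs bundles that the paper needs.

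\begin{lemma}[Sections of subsheaves]\label{lem:sections}
Let $(E,\phi)$ be a semistable Higgs bundle of rank at most $r$ and slope $\nu\geq2g+r^3\ell$. Put $p=\nu+1-g$, and let $W\subseteq E$ be a subsheaf of rank $n$. Then:
\begin{enumerate}[(a)]
\item\label{sa} $H^1(E)=0$ and $E$ is globally generated;
\item\label{sb} $h^0(W)\leq n(p+r\ell)$;
\item\label{sc} if $W$ is invariant then $h^0(W)\leq np$, and equality forces $W$ to be globally generated.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose two consecutive HN slopes of the bundle $E$ differed by more than $\ell$. The step $E'$ of the filtration between them would satisfy $\Hom(E',(E/E')\otimes L)=0$, so it would be invariant and destabilising. Hence all these slopes lie within $r\ell$ of $\nu$. In particular they exceed $2g-1$, so $\Hom(E,K(x))=0$ for every closed point $x$. By Serre duality $H^1(E(-x))=0$, which gives \ref{sa}.

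We prove \ref{sb} and \ref{sc} by induction on $n$, the case $n=0$ being trivial. If $H^1(W)=0$, both inequalities follow from Riemann-Roch, since $W$ has slope at most $\nu+r\ell$, and at most $\nu$ if it is invariant. Otherwise there is a non-zero map $W\to K$. Its kernel has rank $n-1$, so
\[
h^0(W)\leq(n-1)(p+r\ell)+g<np,
\]
because $p>g+r^3\ell$. Equality in \ref{sc} can thus occur only in the first case, with $W$ of slope $\nu$. Then $W$ is itself a semistable Higgs bundle and \ref{sa} applies to it.
\end{proof}

\begin{rk}[Comparison with classical estimates]
The argument with gaps between slopes is Nitsure's \cite[Prop 3.2]{Nitsure}. The bounds on $h^0$ are of Le Potier-Simpson type \cite{LePotier,Simpson}, and taking the kernel of a map to $K$ is a classical device for vector bundles on curves.
\end{rk}

\begin{proof}[Proof of the isomorphisms in Theorem \ref{thmA}]
Let $(E,\phi)$ have large HN type or large bHN type. Applying Lemma \ref{lem:sections}\ref{sa} to the graded pieces (with zero Higgs field in the second case) shows that $H^1(E)=0$ and that $E$ is globally generated. So for a family of such Higgs bundles over a scheme $B$, the direct image of $E$ on $B$ is locally free of rank $m$ and commutes with base change. Trivialising it is the same as lifting the family to a morphism $B\to F$. Thus $F^{\leq\mu}\to\HH^{\leq\mu}$ and $F_{\leq\tau}\to\HH_{\leq\tau}$ are $\GL(m)$-torsors, as required.
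\end{proof}

\section{The projective completion}\label{sec:completion}

In this section we define $X$, embed $F$ in it and describe the weights of a point of $F$. We assume that $d>2g-2$, which holds whenever a large type of degree $d$ exists.

\subsection{The auxiliary variety $X$}

Let $\mathcal A$ be the vector bundle on $\Pic^d\Sigma$ with fibre $H^0(M\oplus(M\otimes L))$ over $M$, defined using a Poincar\'e bundle. Put $X=\PP(\Hom(V^{\otimes r},\mathcal A))$. A $B$-point of $X$ is an isomorphism class of pairs consisting of a line bundle $M$ on $\Sigma\times B$ of fibrewise degree $d$ and a map
\[
z=(z_0,z_1):V^{\otimes r}\otimes\OO\to M\oplus(M\otimes L)
\]
which is non-zero on each fibre $\Sigma\times\{b\}$.

After twisting by a line bundle, $\mathcal A$ is a subbundle of a trivial bundle. A projective embedding of $\Pic^d\Sigma$ and the Segre map then give an equivariant closed immersion $X\subseteq\PP(\Hom(V^{\otimes r},A))$, for a vector space $A$ on which $\GL(m)$ acts trivially. For this linear action, the weights of $(M,z)$ are the vectors $-(\chi_{j_1}+\dots+\chi_{j_r})$ with $z(e_{j_1}\otimes\dots\otimes e_{j_r})\neq0$.

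\begin{prop}[Embedding the parameter space]\label{prop:immersion}
The equivariant morphism $F\to X$ given by $M=\det E$ and
\begin{equation}\label{eq:wedge}
z(v_1\otimes\dots\otimes v_r)=\bigl(v_1\wedge\dots\wedge v_r,\ \phi(v_1)\wedge v_2\wedge\dots\wedge v_r\bigr)
\end{equation}
is an immersion.
\end{prop}

\begin{proof}
Impose the following conditions in turn on a $B$-point of $X$.
\begin{enumerate}[(a)]
\item The map $z_0$ is surjective.
\item The resulting morphism $\Sigma\times B\to\PP((V^{\otimes r})^\vee)$ factors through the Pl\"ucker embedding of the Grassmannian of rank $r$ quotients of $V$. Then $z_0$ is the wedge product for a unique quotient $q:V\otimes\OO\to E$ and a unique isomorphism $M\cong\det E$.
\item The map $z_1$ factors through the surjection $V^{\otimes r}\otimes\OO\to E\otimes\bigwedge^{r-1}E$. Since $\bigwedge^{r-1}E\cong E^\vee\otimes\det E$, it then has the form \eqref{eq:wedge} for a unique $\phi:E\to E\otimes L$.
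\item The quotient $q$ lies in $R$.
\end{enumerate}
As $\Sigma$ is projective, the first and last conditions are open on $B$. The other two ask for maps of vector bundles on $\Sigma\times B$ to vanish, so they define closed subschemes of $B$. The resulting locally closed subscheme of $X$ represents the same functor as $F$.
\end{proof}

From now on we regard $F$ as a subscheme of $X$. Taking closures gives the completions in Theorem \ref{thmA}.

\subsection{The weight polytope}

Fix $y=(q,\phi)\in F$, and let $x$ be a closed point or the generic point of $\Sigma$. (Only $x=\eta$ is needed for Theorem \ref{thmA}.) After trivialising $L$ near $x$, the field $\phi$ acts on the fibre $E_x$. Let $\Delta_x\subseteq\RR^m$ be the convex hull of the vectors $\chi_{j_1}+\dots+\chi_{j_r}$ for which $z(e_{j_1}\otimes\dots\otimes e_{j_r})$ is non-zero at $x$. Thus
\[
\conv(y)=-\Delta_\eta .
\]

For $w\in\RR^m$ put $\sigma_x(w)=\max\{\alpha\cdot w\mid\alpha\in\Delta_x\}$. Suppose that $v_1,\dots,v_r$ is a basis of $E_x$ chosen among the $e_j$, and let $u_1,\dots,u_r$ be the corresponding entries of $w$, with sum $u$. Then
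\begin{equation}\label{eq:exchange}
\sigma_x(w)\geq u,\quad\text{and}\quad
\sigma_x(w)\geq u+u_a-u_b\ \text{ if $\phi(v_a)$ has non-zero $v_b$-coordinate.}
\end{equation}
The first inequality holds because $v_1\wedge\dots\wedge v_r\neq0$, and the second because $\phi(v_a)\wedge\bigwedge_{c\neq b}v_c\neq0$.

For $J\subseteq\{1,\dots,m\}$, let $E_x(J)$ be the span in $E_x$ of the $e_j$ with $j\in J$, and define
\[
\rho_x(J)=\begin{cases}\dim E_x(J)&\text{if $\phi$ preserves $E_x(J)$,}\\
\dim E_x(J)+1/r&\text{otherwise.}\end{cases}
\]

\begin{lemma}[Greedy choice of basis]\label{lem:greedy}
Let $w\in\RR^m$ have non-negative entries, and put $J_t=\{j\mid w_j>t\}$. Then
\[
\int_0^\infty\rho_x(J_t)\,dt\leq\sigma_x(w).
\]
\end{lemma}

\begin{proof}
Run through the $e_j$ in order of decreasing $w_j$, keeping each one that is not in the span in $E_x$ of those before it. This gives a basis $v_1,\dots,v_r$ with $u_1\geq\dots\geq u_r$, and $E_x(J_t)$ is spanned by the $v_a$ with $u_a>t$. Hence the integral equals
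\[
u+\frac1r\sum_n(u_n-u_{n+1}),
\]
where $n$ runs over the indices in $\{1,\dots,r-1\}$ for which $\phi$ does not preserve $\langle v_1,\dots,v_n\rangle$. For each such $n$, some $\phi(v_a)$ has non-zero $v_b$-coordinate with $a\leq n<b$. So $u_n-u_{n+1}\leq u_a-u_b\leq\sigma_x(w)-u$ by \eqref{eq:exchange}. The sum has fewer than $r$ terms and $\sigma_x(w)-u\geq0$, so the lemma follows.
\end{proof}

\section{Recovering the three stratifications}\label{sec:main}

In Section \ref{subsec:HN} we prove parts \ref{Ai} and \ref{Aii} of Theorem \ref{thmA}, and in Section \ref{subsec:BB} we prove part \ref{Aiii}.

\subsection{The HN and bHN stratifications}\label{subsec:HN}

\begin{defn}[The index of a HN type]\label{def:beta}
For a large type $\mu$, put $p_i=\mu_i+1-g$ and $m_i=r_ip_i$. Divide $\{1,\dots,m\}$ into consecutive blocks $I_1,\dots,I_s$ of sizes $m_1,\dots,m_s$. Let $\xi\in\mathbb Q^m$ have entries $\xi_j=1/p_i=r_i/m_i$ for $j\in I_i$, and set $\beta(\mu)=-\xi$.
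\end{defn}

The entries of $\beta(\mu)$ are non-increasing, and they determine $\mu$. Call a point of $F^\mu$ with HN filtration $E^\bullet$ \emph{adapted} if, for each $i$, the $e_j$ with $j\in I_1\cup\dots\cup I_i$ span $H^0(E^i)$. By Lemma \ref{lem:sections}\ref{sa}, the space $H^0(E^i)/H^0(E^{i-1})$ is $H^0(E_i)$ and has dimension $m_i$. So every $\GL(m)$-orbit in $F^\mu$ contains adapted points, and they form a single $P_{\beta(\mu)}$-orbit.

\begin{prop}[The nearest point of the weight polytope]\label{prop:nearest}
Let $\mu$ be large and let $y\in F^\mu$ be adapted. Then $\xi$ is the point of $\Delta_\eta$ nearest to the origin.
\end{prop}

We first explain why this suffices.

\begin{proof}[Proof of Theorem \ref{thmA}\ref{Ai} and \ref{Aii}]
Each $\mu'\leq\mu$ is large, and $\Stab\beta(\mu')$ preserves the adapted points of $F^{\mu'}$. By Proposition \ref{prop:nearest} and \eqref{eq:criterion} these points lie in $Y^{ss}_{\beta(\mu')}$, so $F^{\mu'}\subseteq S_{\beta(\mu')}$. The $F^{\mu'}$ cover $F^{\leq\mu}$ and the $S_{\beta(\mu')}$ are pairwise disjoint, which proves \ref{Ai}. For \ref{Aii}, apply \ref{Ai} to the type $\tau$, intersect with $R\subseteq F$ and take preimages under $f$.
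\end{proof}

The proposition rests on the following inequality, in which $\xi(J)=\sum_{j\in J}\xi_j$. The statement about equality is used only in Section \ref{sec:points}.

\begin{lemma}[Counting sections]\label{lem:count}
Let $\mu$ be large and let $y\in F^\mu$ be adapted. Then $\xi(J)\leq\rho_\eta(J)$ for every $J\subseteq\{1,\dots,m\}$. If equality holds, the $e_j$ with $j\in J$ generate a subbundle of rank $\xi(J)$.
\end{lemma}

\begin{proof}
Let $W\subseteq E$ be the subbundle with generic fibre $E_\eta(J)$, and let $n$ be its rank. The ranks of the subsheaves $W_i=(W\cap E^i)/(W\cap E^{i-1})\subseteq E_i$ add up to $n$. The $e_j$ with $j\in J\cap I_i$ give linearly independent sections of $W_i$, so
\[
\xi(J)\leq\sum_i\frac{h^0(W_i)}{p_i}.
\]
If $W$ is invariant then so is each $W_i$, and the sum is at most $n$ by Lemma \ref{lem:sections}\ref{sc}. In any case it is at most $n+nr\ell/p_s<n+1/r$, by Lemma \ref{lem:sections}\ref{sb} and the inequality $p_s>r^3\ell$.

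If $\xi(J)=\rho_\eta(J)$, then $W$ is invariant, the given sections span each $H^0(W_i)$, and equality holds in Lemma \ref{lem:sections}\ref{sc}. So they generate each $W_i$, and hence $W$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:nearest}]
For $w$ with non-negative entries, Lemmas \ref{lem:count} and \ref{lem:greedy} give
\begin{equation}\label{eq:inside}
\xi\cdot w=\int_0^\infty\xi(J_t)\,dt\leq\int_0^\infty\rho_\eta(J_t)\,dt\leq\sigma_\eta(w).
\end{equation}
The entries of $\xi$, and of every point of $\Delta_\eta$, add up to $r$. We may therefore add a constant to all entries of $w$, and so $\xi\cdot w\leq\sigma_\eta(w)$ for all $w\in\RR^m$. This means that $\xi\in\Delta_\eta$.

Now let $\alpha=\chi_{j_1}+\dots+\chi_{j_r}$ come from a non-zero wedge product in \eqref{eq:wedge}. At most $\rank E^i$ factors of that product lie in $E^i_\eta$. Since $\phi$ preserves $E^i$, at most $r_1+\dots+r_i$ terms of the sequence $j_1,\dots,j_r$ lie in $I_1\cup\dots\cup I_i$. As $1/p_1<\dots<1/p_s$, it follows that
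\begin{equation}\label{eq:halfspace}
\alpha\cdot\xi\geq\sum_i\frac{r_i}{p_i}=\|\xi\|^2 .
\end{equation}
This inequality holds on all of $\Delta_\eta$ by convexity, so $\xi$ is the nearest point.
\end{proof}

\begin{rk}[Comparison with the semistable case]
As in \cite{Hamilton}, the index of the trivial type is non-zero, because scalar matrices act with non-zero weight. Passing to $\SL(m)$ translates every polytope $\conv(y)$ by $(r/m,\dots,r/m)$ and moves this index to $0$. So the GIT semistability of semistable Higgs bundles is the case $s=1$ of Proposition \ref{prop:nearest}.
\end{rk}

\subsection{The refined bHN stratification}\label{subsec:BB}

Let $I_1,\dots,I_s$ be the blocks of the large type $\tau$. Put $w_j=\tau_i$ for $j\in I_i$, and define $\lambda_\tau=r!\,w\in\mathbb Z^m$.

\begin{proof}[Proof of Theorem \ref{thmA}\ref{Aiii}]
Write $\beta=\beta(\tau)$. Since $S_\beta\cong\GL(m)\times_{P_\beta}Y_\beta^{ss}$, each $\GL(m)$-orbit in $R^\tau$ meets $Y_\beta^{ss}$ in a single $P_\beta$-orbit. By Section \ref{subsec:HN} this is its set of adapted points. So let $y=(q,\phi)\in F_\tau$ with $(q,0)$ adapted, and let $E^\bullet$ be its bHN filtration. We claim that
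\begin{equation}\label{eq:BB}
\sigma_\eta(w)=d+\delta(E,\phi).
\end{equation}

Say that a vector of $E^i_\eta\setminus E^{i-1}_\eta$ has \emph{level} $\tau_i$, so that $e_j$ has level $w_j$. At most $\rank E^i$ members of a basis of $E_\eta$ lie in $E^i_\eta$, so the levels in any basis add up to at most $\sum r_i\tau_i=d$. By definition $\phi$ lowers levels by at most $\delta(E,\phi)$. Applied to the factors of the non-zero wedge products \eqref{eq:wedge}, this gives $\sigma_\eta(w)\leq d+\delta(E,\phi)$.

Conversely, the $e_j$ with $j\in I_i$ generate $E_i$. Choose $r_i$ of them forming a basis of its generic fibre. Together these give a basis $v_1,\dots,v_r$ of $E_\eta$ with $u=d$. If $\phi(E^j)\not\subseteq E^{i-1}\otimes L$, then some $\phi(v_a)$ has non-zero $v_b$-coordinate with $u_a\geq\tau_j$ and $u_b\leq\tau_i$. So \eqref{eq:exchange} gives the reverse inequality, proving \eqref{eq:BB}.

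The least $\lambda_\tau$-weight of $y$ is therefore $-r!\,(d+\delta(E,\phi))$. Hence the Bialynicki-Birula strata meet $f^{-1}(R^\tau\cap Y_\beta^{ss})$ in the level sets of $\delta$. As $\delta$ is $\GL(m)$-invariant and every orbit in $F_\tau$ meets this set, their sweeps are the refined bHN strata.
\end{proof}

This completes the proof of Theorem \ref{thmA}.

\section{Comparison with evaluation at points}\label{sec:points}

In this section we prove Theorem \ref{thmB}. Let $U$ be the universal quotient bundle on the Grassmannian $G(r,m)$, and let $\widehat G(r,m)=\PP(\OO\oplus\End U)$. Given distinct closed points $x_1,\dots,x_N$ and bases of the lines $L_{x_k}$, the map $\widehat\iota:F\to\widehat G(r,m)^N$ sends $(q,\phi)$ to the tuple of points $(q_{x_k},[1:\phi_{x_k}])$.

The strata of $\widehat G(r,m)^N$ are defined using the Segre product of the following coordinates on each factor \cite[\S6.2]{Hamilton}: the Pl\"ucker coordinates, and their products with the matrix entries of $\phi_{x_k}$ in the corresponding bases. By Cramer's rule these are, up to sign, the values at $x_k$ of the wedge products \eqref{eq:wedge} of the $e_j$. Hence
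\[
\conv(\widehat\iota(y))=-(\Delta_{x_1}+\dots+\Delta_{x_N}).
\]

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $y$ be an adapted point of large type. As in the proof of Theorem \ref{thmA}\ref{Ai} and \ref{Aii}, it is enough to show that $N\xi$ is the point of $\sum_k\Delta_{x_k}$ nearest to the origin. Inequality \eqref{eq:halfspace} holds on each $\Delta_{x_k}\subseteq\Delta_\eta$, so we need only show that $N\xi$ lies in the sum. By Lemma \ref{lem:greedy} and the argument of \eqref{eq:inside}, this follows from
\[
\sum_k\rho_{x_k}(J)\geq N\xi(J)\quad\text{for every $J$.}
\]

If $\xi(J)=\rho_\eta(J)$, each term on the left is at least $\xi(J)$ by Lemma \ref{lem:count}. Otherwise $\rho_\eta(J)-\xi(J)$ is a positive integer multiple of $1/(rm_1\cdots m_s)$, so it is at least $1/(rm^r)$. Choose a basis $v_1,\dots,v_r$ of $E_\eta$ among the $e_j$ whose first $n$ members have indices in $J$ and span $E_\eta(J)$. The section $v_1\wedge\dots\wedge v_r$ has at most $d$ zeros. If $\phi$ does not preserve $E_\eta(J)$, choose also a non-zero section $\phi(v_a)\wedge\bigwedge_{c\neq b}v_c$ with $a\leq n<b$; it has at most $d+\ell$ zeros. Away from these zeros $\rho_x(J)=\rho_\eta(J)$. Since $\rho_\eta(J)\leq r$, we obtain
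\[
\sum_k\rho_{x_k}(J)\geq N\rho_\eta(J)-r(2d+\ell)\geq N\xi(J)+\frac{N}{rm^r}-r(2d+\ell)\geq N\xi(J).\qedhere
\]
\end{proof}

\begin{rk}[Comparison of the Bialynicki-Birula stratifications]
In \cite[Prop 6.9]{Hamilton} the refined strata are recovered from the action of a multiple of $\beta(\tau)$ on $\widehat G(r,m)^N$. This also follows from our calculation. The proof of \eqref{eq:BB} applies at any point $x$, with levels $-1/p_i$ in place of $\tau_i$. It shows that the least $\beta(\tau)$-weight of $\widehat\iota(y)$ is $N\|\xi\|^2-\sum_k\delta_{x_k}$, where
\[
\delta_x=\max\Bigl(\{0\}\cup\Bigl\{\frac{\tau_j-\tau_i}{p_ip_j}\Bigm|\phi(E^j_x)\not\subseteq E^{i-1}_x\Bigr\}\Bigr).
\]
These numbers lie in a finite set depending only on $\tau$, and $\delta_x=\delta_\eta$ away from the at most $d+\ell$ zeros of one wedge product. So for $N$ large the least weight determines $\delta_\eta$. After a sufficiently large twist, division by $p_ip_j$ preserves all strict inequalities among the differences $\tau_j-\tau_i$, and then $\delta_\eta$ determines $\delta(E,\phi)$. Each refined stratum is thus a union of sweeps of these strata. There may be several, since $\delta_{x_k}$ can drop when a block of $\phi$ vanishes at $x_k$. With $X$ and $\lambda_\tau$ there is exactly one.
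\end{rk}

\end{document}
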